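\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Turbo Stopping Sets as Common Supports: A Short Proof of the Failure Condition on the Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the theorem of Rosnes and Ytrehus that turbo decoding on the binary erasure channel (BEC) halts at the largest \emph{turbo stopping set} inside the erasure pattern. We give a short, self-contained proof. Each constituent code is extended to the full block length by leaving the other code's parity bits unconstrained. A turbo stopping set is then a set that is the support of a subcode in both extended codes, and a constituent decoder shrinks the erased set to the greatest such support for its own code. The theorem follows in a few lines. We also verify that it holds for the boolean forward-backward implementation, whose stopping test looks only at state metrics.
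\end{abstract}

\section{Introduction}

On the binary erasure channel (BEC), the outcome of iterative decoding can be described combinatorially. For low-density parity-check (LDPC) codes, Di \emph{et al.} \cite[Lemma~1.1]{di} showed that the unresolved positions form the largest \emph{stopping set} inside the erasure pattern. Rosnes and Ytrehus \cite{ry} found the corresponding notion for turbo codes and proved the corresponding statement, which is their Theorem~1.

Their proof is modeled on that in \cite{di} and has four steps. It first passes to the case where every bit outside a given turbo stopping set is known. It then follows the extrinsic and \emph{a priori} distributions through each of the two decoders, using the interleaver and four index mappings. Uniqueness comes from closure under unions. Finally, a separate converse treats the set at which decoding halts.

Related analyses have since been given for product codes by Rosnes \cite{ros} and by Jardel and Boutros \cite{jb}, and for turbo codes by Lee \emph{et al.} \cite{lub}. Graell i Amat and Rosnes \cite[Theorem~1]{gr} state the same result for other concatenations and refer to the ideas of \cite{ry} for its proof. We know of no earlier simplification of that proof, although we have not consulted the texts of \cite{ros} and \cite{lub}.

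In this work the four steps are replaced by one observation. Once both constituent codes are extended to the full block length, \emph{each decoder returns the greatest subcode support inside the current erased set}. The word ``greatest'' gives one half of the theorem, and the word ``support'' gives the other.

The ingredients are known. Writing a code as an intersection of supercodes is familiar from generalized low-density codes \cite{bpz}. The description of optimal erasure decoding by a coset is standard; see, e.g., \cite{mct}. The last step is the usual argument that an iteration halts at an extremal common fixed point. It underlies \cite{di} and \cite{ry}, and Apt \cite[Lemma~1]{apt} states it abstractly. Our contribution is the reformulation that makes this step immediate for turbo codes. No result from these works is assumed.

Section~\ref{sec:pre} fixes the notation and recalls the decoder. Section~\ref{sec:main} contains the proof, followed by an example and some remarks. The trellis implementation is checked in Section~\ref{sec:trellis}, and Section~\ref{sec:end} concludes.

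\section{Preliminaries}\label{sec:pre}

This section recalls the setting of \cite{ry}.

\subsection{The Channel and the Code}

A codeword $\mathbf c$ of a turbo code of length $N$ is sent over the BEC. The bits in a set $\mathcal E\subseteq\{0,\dots,N-1\}$ are erased, and the others arrive intact.

For $x=a,b$, let $J_x$ be the set of positions of the turbo codeword that belong to the constituent code $C_x$. The two sets cover all positions, and $J_a\cap J_b$ is the set of systematic positions. We label every coordinate of $C_x$ by its position in the turbo codeword, so that $C_x$ is a linear subspace of $\mathbb F_2^{J_x}$. The interleaver, the termination, and any puncturing of parity bits are thereby built into $C_a$ and $C_b$. Since the encoders are systematic, a non-zero word of $C_x$ has a non-zero systematic bit.

The \emph{support set} $\chi(\mathbf d)$ of a word is the set of its non-zero positions, and the support set $\chi(L)$ of a code $L$ is the union of those of its words.

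\subsection{The Turbo Decoder}\label{sec:dec}

The decoder holds an estimate $\hat{\mathbf c}$, initially the received word. When constituent decoder $x$ is \emph{activated}, the words of $C_x$ that agree with the known bits of $\hat{\mathbf c}$ \emph{survive}. Each erased position of $J_x$ at which all survivors have the same value is then filled in with that value. The restriction of $\mathbf c$ always survives, so the known bits are always correct.

An iteration activates decoder $a$ and then decoder $b$. Decoding stops in one of two ways.
\begin{enumerate}
\item The codeword is \emph{recovered}: all systematic bits are known. The parity bits follow by encoding, so nothing remains erased.
\item The decoder \emph{stalls}: an iteration has the same survivors as the one before. In particular, its activation of decoder $b$ fills in nothing.
\end{enumerate}
One of these must occur, because the sets of survivors can only shrink.

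Filling in a parity bit merely records that it has been determined. It affects no later survivors, since it is read only by the decoder that found it, whose survivors already have that value.

\section{Turbo Stopping Sets as Common Supports}\label{sec:main}

In this section we restate the definition and the decoder in the same terms, and then deduce the theorem.

\begin{definition}[Rosnes and Ytrehus]\label{def:tss}
A set $\mathcal S$ of positions is a \emph{turbo stopping set} if, for $x=a,b$, the set $\mathcal S\cap J_x$ is the support set of a linear subcode of $C_x$.
\end{definition}

This is \cite[Definition~1]{ry} in our labeling, except that we admit the empty set in order to cover successful decoding. The two further requirements listed there are automatic. First, the systematic parts of the two support sets match under the interleaver, since both are $\mathcal S\cap J_a\cap J_b$. Second, both subcodes are non-zero when $\mathcal S\neq\emptyset$. Indeed, at least one of them is non-zero, so \emph{a non-empty turbo stopping set contains a systematic position}, and this position lies in both support sets.

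Now define the \emph{supercodes}
\[
D_x=\{\mathbf d\in\mathbb F_2^N:\ \mathbf d|_{J_x}\in C_x\},\qquad x=a,b.
\]
Call a set of positions a \emph{support of $D_x$} if it is the support set of some linear subcode of $D_x$.

\begin{lemma}\label{lem:common}
The turbo stopping sets are the common supports of $D_a$ and $D_b$.
\end{lemma}

\begin{IEEEproof}
A subcode of $D_x$ with support set $\mathcal S$ restricts to a subcode of $C_x$ with support set $\mathcal S\cap J_x$. Conversely, given such a subcode of $C_x$, extend its words by arbitrary bits on $\mathcal S\setminus J_x$ and by zeros elsewhere.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
An activation of decoder $x$ replaces the erased set $U$ by the greatest support of $D_x$ contained in $U$, that is, by one that contains all the others.
\end{lemma}

\begin{IEEEproof}
The words of $D_x$ that agree with the known bits form the coset $\mathbf c+L$, where
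\[
L=\{\mathbf d\in D_x:\ \chi(\mathbf d)\subseteq U\}.
\]
On $J_x$ these words are the survivors, and on $U\setminus J_x$ they are arbitrary. So a position stays erased exactly when two of them differ there, that is, when it lies in $\chi(L)$. This support is the greatest one in $U$, because $L$ contains every subcode of $D_x$ whose support set lies in $U$.
\end{IEEEproof}

\begin{theorem}[Rosnes and Ytrehus]\label{thm:main}
The set $\mathcal R\subseteq\mathcal E$ of positions left erased by turbo decoding is a turbo stopping set, and it contains every turbo stopping set $\mathcal S\subseteq\mathcal E$. Hence it is the unique turbo stopping set of maximum size inside $\mathcal E$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:common}, $\mathcal S$ is a support of both supercodes, so by Lemma~\ref{lem:step} it stays erased through every activation. If the codeword is recovered, then $\mathcal S$ has no systematic position, and $\mathcal S=\emptyset=\mathcal R$. If the decoder stalls, then $\mathcal R\supseteq\mathcal S$ is the output of both activations of the last iteration. It is therefore a support of both supercodes, and so a turbo stopping set.
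\end{IEEEproof}

\subsection{A $(9,4)$ Example}

For a small illustration with block codes as constituents, let positions $0,1,2,3$ be systematic and put
\begin{align*}
D_a:&\quad d_4=d_0+d_1+d_2+d_3,\quad d_5=d_0+d_1+d_2,\\
D_b:&\quad d_6=d_0+d_1,\quad d_7=d_1+d_2,\quad d_8=d_0+d_2+d_3.
\end{align*}
Starting from $\mathcal E=\{0,1,2,3,5\}$, Lemma~\ref{lem:step} gives
\[
\mathcal E\xrightarrow{\,a\,}\{0,1,2,3,5\}\xrightarrow{\,b\,}\{0,1,2,5\}\xrightarrow{\,a\,}\{0,1,2\}\xrightarrow{\,b\,}\{0,1,2\}.
\]
The last set supports the subcode $\{000,011,101,110\}$ of $D_a$ and the subcode $\{000,111\}$ of $D_b$, with trailing zeros omitted. These subcodes share their support set but no non-zero word, so the decoder stalls although only one turbo codeword fits the received word.

\subsection{Remarks}

Lemma~\ref{lem:step} holds for an arbitrary erased set. There is thus no need to reveal the bits outside $\mathcal S$, or to justify doing so by monotonicity of the decoder. The subcodes required for the final set are the codes $L$ from the last two activations. Closure under unions is not used, and it follows by applying the theorem to $\mathcal E=\mathcal S_1\cup\mathcal S_2$.

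The two lemmas use only linearity. They apply unchanged to any finite family of linear codes $C_x\subseteq\mathbb F_2^{J_x}$, with Definition~\ref{def:tss} imposed for every $x$. If the decoders are activated in any order until none of them can fill in a bit, the final erased set is a support of every $D_x$ and contains every common support inside $\mathcal E$. Shared bits that are not transmitted, such as punctured systematic bits, are handled by counting them as positions in $\mathcal E$.

\section{The Trellis Implementation}\label{sec:trellis}

In \cite[Section~II-C]{ry}, the decoder is described both as elimination of inconsistent paths, as above, and by boolean state metrics. The second description detects a stall by comparing metrics instead of paths. The proof in \cite{ry} does not distinguish the two descriptions. For completeness, we check that Theorem~\ref{thm:main} also applies to the second.

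\subsection{Boolean State Metrics}

The trellis of $C_x$ has one section for each systematic bit. The edges of a section are labeled by that bit and by the parity bits of $C_x$, if any, that are sent with it. The \emph{full paths}, from the initial zero vertex to the final zero vertex, spell the words of $C_x$. An edge or path is \emph{consistent} if it agrees with the known bits of $\hat{\mathbf c}$.

In iteration $l$, the metric $\alpha^{(l)}$ at the first depth and the metric $\beta^{(l)}$ at the last depth are true only at the zero vertex. Their remaining values are computed as follows.
\begin{enumerate}
\item $\alpha^{(l)}(v)$ is true if and only if $\beta^{(l-1)}(v)$ is true and a consistent edge enters $v$ from a vertex where $\alpha^{(l)}$ is true.
\item $\beta^{(l)}(v)$ is true if and only if $\alpha^{(l)}(v)$ is true and a consistent edge leads from $v$ to a vertex where $\beta^{(l)}$ is true.
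\end{enumerate}
Here $\beta^{(0)}$ is true except at the non-zero vertices of the last depth. Rule~2 spells out the backward pass, which \cite{ry} specifies by analogy with the forward pass.

An edge is \emph{legal} if it is consistent, $\alpha^{(l)}$ is true at its left end, and $\beta^{(l)}$ is true at its right end. A position is filled in when the legal edges of its section agree on it. A stall is declared at iteration $l>1$ if, in both trellises, the metrics at all inner depths repeat those of iteration $l-1$.

\subsection{Properties of the Implementation}

\begin{lemma}\label{lem:trellis}
(i) The legal edges are exactly the edges of the consistent full paths. (ii) Unless the codeword is recovered, a stall is eventually declared, and decoder $b$ fills in nothing in that iteration.
\end{lemma}

\begin{IEEEproof}
(i) A legal edge extends to a consistent full path, to the left by rule~1 and to the right by rule~2. Conversely, a consistent full path was also consistent at all earlier times. Hence $\beta^{(0)},\alpha^{(1)},\beta^{(1)},\dots,\alpha^{(l)},\beta^{(l)}$ are in turn true along it.

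(ii) At an inner vertex, $\alpha^{(l+1)}$ implies $\beta^{(l)}$, which implies $\alpha^{(l)}$. So the metrics are eventually constant. Suppose they repeat at iteration $l$. Consider a section of trellis $x$ whose systematic bit has not been filled in by the other decoder since the previous activation of $x$. The other decoder touches no other bit of this section, so the edges that were legal are still consistent, and hence still legal. Thus decoder $x$ fills in nothing in this section. Taking $x=a$ shows that decoder $a$ fills in no systematic bit in iteration $l$. For $x=b$, the observation therefore applies to every section.
\end{IEEEproof}

By (i), an activation has the effect described in Section~\ref{sec:dec}. By (ii), decoding stops, and at a stall both activations of the last iteration output the same erased set. This is all that the proof of Theorem~\ref{thm:main} uses.

\section{Conclusion}\label{sec:end}

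We have reproved the exact failure condition of Rosnes and Ytrehus for turbo decoding on the BEC. In terms of the two supercodes, turbo stopping sets are common supports, and each constituent decoder passes to the greatest support of its supercode inside the erased set. Alternating the decoders therefore ends at the greatest common support inside the erasure pattern.

\end{document}
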